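\documentclass[twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{rem}[lemma]{Remark}
\newenvironment{remark}{\begin{rem}}{\hspace*{\fill}$\diamondsuit$\end{rem}}
\numberwithin{equation}{section}

\newcommand{\lea}{\stackrel{{}_+}{<}}
\newcommand{\gea}{\stackrel{{}_+}{>}}
\newcommand{\eqa}{\stackrel{{}_+}{=}}
\newcommand{\len}[2]{l_{#1}(#2)}
\newcommand{\soph}{\mathrm{soph}}

\begin{document}
\title{A Short Proof That All Information\\ Can Be Meaningful}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sophistication of a string is the least complexity of a total
recursive function that can serve as the model in an optimal two-part
code for the string. The main theorem of Vit\'anyi's ``Meaningful
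Information'' describes how small and how large this quantity can be.
We prove all four parts of that theorem from the definitions. Its two
difficult parts, on absolutely nonstochastic objects, follow from a
single short diagonal argument. The argument also removes the side
condition from one of these parts and the logarithmic loss from the
other: for every $n$, some string of length $n$ has sophistication at
least $n-O(1)$.
\end{abstract}

\section{Introduction}
A body of data can be transmitted in two steps: first a rule, and then
the input on which the rule reproduces the data. Suppose that the two
steps together must be as short as the best description of any kind.
The bits that cannot be moved out of the first step then measure the
structure in the data, and the other bits count as noise. If partial
rules are allowed, a universal machine makes the first step trivial.
The question has content when the rule must be defined on every input,
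and the least size of such a rule is called the \emph{sophistication}
of the data.

Can the rule be forced to carry all of the information? Vit\'anyi
\cite[Theorem VI.5]{Vi06} answered yes. For every $n$ there is a string
of length $n$ whose sophistication is at least
$n-\log n-2\log\log n-O(1)$. The bound becomes $n-O(1)$ if one admits
only rules that determine the length of the second step. The same
theorem gives a general lower bound for such rules, and shows that
infinitely many strings have bounded sophistication. Here we give a
short, direct proof of the whole theorem.

\subsection{Related Work}
Sophistication is due to Koppel \cite{Ko87}. For finite set models,
strings without a simple explanation were constructed by Shen
\cite{Sh83}, and with constant precision, conditional on the length, by
G\'acs, Tromp, and Vit\'anyi \cite[Theorem IV.2]{GTV}. The proof in
\cite{Vi06} rests on the latter theorem and on a transfer between
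functions and sets, which it carries out once with the side condition
and once without.

There are also direct arguments. The existence proof in
\cite[Section 2.4]{VS} waits for the slowest short program and takes the
first string not yet covered by a model. Antunes and Fortnow \cite{AF}
use this device with total functions, and obtain sophistication
$n-O(\log n)$ for plain complexity. Antunes, Bauwens, Souto, and Teixeira
\cite[proof of Theorem 2]{ABST} obtain $n-\log n-O(1)$, again for plain
complexity, by a marking procedure in the style of \cite{VV04}. They
recover a parameter from the length of a description instead of paying
for it. In their Lemma 5 they also use the first string that is
incompressible within a Busy Beaver time bound.

The papers \cite{AF,ABST} are the closest to ours, and the ideas just
listed belong to the works cited. Because of the logarithmic losses,
these sophistication bounds do not give the $n-O(1)$ part of
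Vit\'anyi's theorem.

\subsection{This Work}
We combine the slowest total program with the recovery of $n$ from a
program length, in a form in which the bookkeeping disappears.

First, a model has a self-delimiting program, so a two-part code is one
string. Hence there are no pairs to count, as there are in
\cite{AF,ABST}. Our only count is that fewer than $2^n$ strings are
shorter than $n$. Second, the slowest program $p$ is itself the
description of the string we want, once the difference $n-l(p)$ is
appended. This replaces the stages, the two kinds of marks, and the
count of changes of candidate in \cite{ABST}. Third, nothing logarithmic
is lost, so one argument proves both difficult parts of the theorem, in
a stronger form. We use no result on finite set models, no symmetry of
information, and no coding theorem.

The two remaining parts take a few lines each. For the first of them we
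keep the argument of \cite{Vi06}.

\section{Preliminaries}
Strings are finite and binary, $l(x)$ is the length of $x$, and
$\epsilon$ is the empty string. Logarithms have base 2. The number $j$
is identified with the $j$th string in the list
$\epsilon,0,1,00,\ldots$, counting from 0, so that
$l(j)=\lfloor\log(j+1)\rfloor$. The self-delimiting code
$\bar j=1^{l(j)}0j$ has length at most $2\log j+3$ for $j\geq1$.

\begin{notation}
As in \cite{Vi06}, the signs $\lea$, $\gea$, and $\eqa$ stand for
$\leq$, $\geq$, and $=$ up to an additive constant.
\end{notation}

\subsection{Kolmogorov Complexity}
A \emph{prefix machine} reads its input from left to right and decides
by itself where the input ends. Fix a reference universal prefix machine
$U$. The complexity $K(x)$ is the length of a shortest program $x^*$
with $U(x^*)=x$, and $K(x\mid y)$ is defined likewise with $y$ as
auxiliary input. We need only the defining property of $U$, see
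\cite{LV}: for every prefix machine $T$,
\begin{equation}\label{eq.inv}
K(T(w))\lea l(w)\quad\text{whenever $T$ halts on $w$},
\end{equation}
with a constant that depends only on $T$. A machine can find the end of
a program for $U$, and hence its length, by running $U$ on it.

\subsection{Two-Part Codes}
Let $T_1,T_2,\ldots$ be the standard enumeration of Turing machines. A
program $p$ is \emph{total} if $U(p)=i$ and $T_i$ computes a function
defined on all of $\{0,1\}^*$. We then call it a program for that
function. For a total recursive $f$, let $f^*$ be a shortest program for
$f$, and put $K(f)=l(f^*)$. The data-to-model code length is
\[
\len xf=\min\{l(d):f(d)=x\},
\]
which is $\infty$ if $x$ is not a value of $f$.

Fix an ordinary machine $V$ that decodes two-part codes. It runs $U$ on
its input until $U$ halts, having read a prefix $p$. It then runs
$T_{U(p)}$ on the rest $d$ of the input. (If $U$ tries to read beyond
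the input, $V$ diverges.) Thus $V$ halts on $pd$ whenever $p$ is total,
and
\begin{equation}\label{eq.V}
V(f^*d)=f(d)
\end{equation}
for every total recursive $f$ and every $d$.

\section{Minimal Sufficient Statistic}
We use the definitions of \cite{Vi06}, and give a name to the constant
that is implicit there.

\begin{definition}
Fix a constant $c$. A total recursive function $f$ is a
\emph{sufficient statistic} for $x$ if
\begin{equation}\label{eq.ss}
|K(f)+\len xf-K(x)|\leq c.
\end{equation}
The \emph{sophistication} $\soph(x)$ is the least $K(f)$ over all such
$f$.
\end{definition}

The constant $c$ is arbitrary, except that it must exceed an absolute
constant for Lemma~\ref{lem.exists} and Theorem~\ref{th.main}(ii) to
hold. Other additive constants may depend on $c$, but not on $x$, $f$,
or $n$.

\begin{lemma}[Existence]\label{lem.exists}
Every $x$ has a sufficient statistic, and $\soph(x)\lea K(x)$.
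\end{lemma}

\begin{proof}
The constant function $f$ with value $x$ has $\len xf=0$. A program for
$x$ can be turned into one for $f$, and conversely by evaluating
$f(\epsilon)$. So $K(f)\eqa K(x)$ by \eqref{eq.inv}.
\end{proof}

The next theorem is Theorem VI.5 of \cite{Vi06}, with items (iii) and
(iv) strengthened.

\begin{theorem}\label{th.main}
(i) If $f$ is a sufficient statistic for $x$ with
$K(\len xf\mid f^*)\eqa0$, then $K(f)\gea K(K(x))$ and
$\len xf\lea K(x)-K(K(x))$.

(ii) $\liminf_{l(x)\to\infty}\soph(x)\eqa0$.

(iii) For every $n$ there is an $x$ of length $n$ such that every total
recursive $f$ with
\begin{equation}\label{eq.upper}
K(f)+\len xf\leq K(x)+c
\end{equation}
has $K(f)\gea n$. In particular, this holds for every sufficient
statistic for $x$, whether or not $K(\len xf\mid f^*)\eqa0$.

(iv) For every $n$ there is an $x$ of length $n$ with $\soph(x)\gea n$.
A fortiori, $\soph(x)\gea n-\log n-2\log\log n$ for $n\geq2$.
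\end{theorem}

\begin{proof}
(i) The program $f^*$ gives its own length $K(f)$. A bounded number of
further bits give $\len xf$ and the difference $K(x)-K(f)-\len xf$, and
hence $K(x)$. By \eqref{eq.inv}, $K(K(x))\lea K(f)$. Substituting this
in \eqref{eq.ss} gives the second inequality.

(ii) Let $x=y^*$ for any string $y$. The machine that runs $U$ and
prints the bits it has read shows that $K(x)\lea l(x)$. Since $y=U(x)$,
also $l(x)=K(y)\lea K(x)$. The identity function $\iota$ therefore
satisfies $K(\iota)+\len x\iota\eqa l(x)\eqa K(x)$. So
$\soph(x)\leq K(\iota)$ for each of the infinitely many strings $y^*$.

(iii) For a total program $p$, let $t(p,n)$ be the largest running time
of $V$ on the inputs $pd$ with $l(d)\leq n$. Let $x(p,n)$ be the first
string of length $n$ that $V$ does not output within $t(p,n)$ steps on
any input shorter than $n$. It exists, because there are only $2^n-1$
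such inputs.

Suppose that $j=n-l(p)\geq1$. A prefix machine that reads $p\bar j$ can
recover $n=l(p)+j$, compute $t(p,n)$, and then find $x(p,n)$. By
\eqref{eq.inv} there is an absolute constant $b$ with
\begin{equation}\label{eq.short}
K(x(p,n))\leq n-j+2\log j+b.
\end{equation}
Choose a constant $a\geq1$ such that $j-2\log j>b+c$ for all $j\geq a$.
We find an $x$ for which \eqref{eq.upper} implies $K(f)>n-a$.

If no total program has length at most $n-a$, then any $x$ will do.
Otherwise, among these finitely many programs choose $p$ with the
largest $t(p,n)$, and put $x=x(p,n)$. By \eqref{eq.short},
$K(x)+c<n$.

Now let $f$ satisfy \eqref{eq.upper}, and let $f(d)=x$ with
$l(d)=\len xf$. Then $f^*d$ is shorter than $n$, and $V(f^*d)=x$ by
\eqref{eq.V}. By the definition of $x$, this computation takes more than
$t(p,n)$ steps. Hence $t(f^*,n)>t(p,n)$, and the choice of $p$ forces
$K(f)=l(f^*)>n-a$.

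(iv) Take the string $x$ of (iii). Every sufficient statistic for it
satisfies \eqref{eq.upper}, so $\soph(x)>n-a$.
\end{proof}

\begin{remark}
Some authors require only \eqref{eq.upper} of a sufficient statistic.
The theorem holds for that convention too. Item (iii) assumes no more,
and the witnesses in (ii) satisfy even \eqref{eq.ss}. In (i), the
hypothesis $K(\len xf\mid f^*)\eqa0$ makes $f^*d$ self-delimiting at a
constant cost, so that $K(x)\lea K(f)+\len xf$ holds automatically.
\end{remark}

\begin{remark}\label{rem.c}
The proof of (iii) works for every $c\geq0$, and one can take
$a=c+2\log(c+2)+O(1)$ with an absolute constant. Indeed, let
$a=\lceil c+2\log(c+2)\rceil+s$ with $s\geq3$. Then $a\leq(c+2)(s+3)$,
so $a-2\log a\geq c+s-2\log(s+3)$. This exceeds $b+c$ for a suitable $s$
depending only on $b$, and $j-2\log j$ increases for $j\geq3$.
\end{remark}

\section{Relation to Finite Set Models}
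In \cite{Vi06} the result for functions is drawn from a result for
finite sets. We can now go in the opposite direction, and obtain an
unconditional counterpart of the absolutely nonstochastic objects of
\cite{GTV}. Here $K(S)$ is the length of a shortest program that lists
the finite set $S$ and halts.

\begin{lemma}
For every $n$ there is an $x$ of length $n$ such that every finite set
$S\ni x$ with $K(S)+\log|S|\leq K(x)+c$ has $K(S)\gea n$.
\end{lemma}

\begin{proof}
Number the elements of $S$ from 0 in increasing order, and let $f(d)$ be
the element with number $d\bmod|S|$. Then $f$ is total,
$\len xf\leq\log|S|$, and $K(f)\leq K(S)+c'$ for an absolute constant
$c'$. Take $x$ from Theorem~\ref{th.main}(iii), with $c+c'$ in place of
$c$. Then $K(S)\gea K(f)\gea n$.
\end{proof}

\section{Discussion}
The strings constructed in Theorem~\ref{th.main}(iii) satisfy
\[
n\lea\soph(x)\lea K(x)\lea n .
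\]
Their length, complexity, and sophistication thus agree up to a
constant, and only a bounded number of their bits can be treated as
noise. The logarithmic term in the original bound is not needed, because
the length $n$ never has to be described on its own. A program of length
close to $n$ almost determines $n$. A much shorter program saves more
bits than it takes to state the difference.

\begin{thebibliography}{9}

\bibitem{ABST}
L. Antunes, B. Bauwens, A. Souto, and A. Teixeira, Sophistication vs
logical depth, \emph{Theory Comput. Syst.}, 60:2 (2017), 280--298.
Numbering as in arXiv:1304.8046.

\bibitem{AF}
L. Antunes and L. Fortnow, Sophistication revisited,
\emph{Theory Comput. Syst.}, 45:1 (2009), 150--161.

\bibitem{GTV}
P. G\'acs, J.T. Tromp, and P.M.B. Vit\'anyi, Algorithmic statistics,
\emph{IEEE Trans. Inform. Theory}, 47:6 (2001), 2443--2463.

\bibitem{Ko87}
M. Koppel, Complexity, depth, and sophistication,
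\emph{Complex Systems}, 1 (1987), 1087--1091.

\bibitem{LV}
M. Li and P.M.B. Vit\'anyi, \emph{An Introduction to Kolmogorov
Complexity and Its Applications}, 2nd ed., Springer, New York, 1997.

\bibitem{Sh83}
A. Shen, The concept of $(\alpha,\beta)$-stochasticity in the Kolmogorov
sense, and its properties, \emph{Soviet Math. Dokl.}, 28 (1983),
295--299.

\bibitem{VS}
N.K. Vereshchagin and A. Shen, Algorithmic statistics: forty years
later, arXiv:1607.08077, 2016.

\bibitem{VV04}
N.K. Vereshchagin and P.M.B. Vit\'anyi, Kolmogorov's structure functions
and model selection, \emph{IEEE Trans. Inform. Theory}, 50:12 (2004),
3265--3290.

\bibitem{Vi06}
P.M.B. Vit\'anyi, Meaningful information, \emph{IEEE Trans. Inform.
Theory}, 52:10 (2006), 4617--4626. Numbering as in arXiv:cs/0111053.

\end{thebibliography}

\end{document}
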